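\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Groups elementarily equivalent to graph products]{Finitely generated groups elementarily equivalent to right-angled Coxeter groups and graph products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group which is $\exists\forall$-equivalent to a graph product of finite groups either is isomorphic to it or maps onto $\Z$. Consequently, a right-angled Coxeter group is the only model of its theory that is generated by finitely many torsion elements. We obtain the latter conclusion also for Coxeter groups whose finite labels are powers of $2$.
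\end{abstract}
\maketitle

One can ask which groups in a given class are elementarily equivalent to each other. A harder question is which groups outside the class are elementarily equivalent to its members.

For graph products of finite abelian groups, the first question was answered by M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov \cite{CKR}: two such groups with the same $\exists\forall$-theory are isomorphic. M.~Casals-Ruiz, I.~Kazachkov and J.~de la Nuez Gonz\'alez \cite{CKN} showed that elementarily equivalent graph products of arbitrary finite groups are isomorphic. S.~Andr\'e and G.~Paolini \cite{AP} did the same for even Coxeter groups, following work of B.~M\"uhlherr, G.~Paolini and S.~Shelah \cite{MPS}. In these results both groups are assumed to lie in the class.

Some assumption on the second group is needed. By a theorem of Z.~Sela \cite{SelaX}, the group $W_3=\Z/2*\Z/2*\Z/2$ is elementarily equivalent to $W_3*\Z$. Andr\'e and Paolini therefore call a group \emph{first-order torsion-rigid} if it is the only model of its theory generated by finitely many torsion elements. They conjecture that every such model of the theory of a Coxeter group is a Coxeter group \cite[Conjecture 1.3]{AP}. They prove this when each irreducible component is finite, affine or hyperbolic, the affine case being due to G.~Paolini and R.~Sklinos \cite{PS}. They also prove torsion-rigidity for hyperbolic even Coxeter groups, and for free products of torsion-generated hyperbolic groups that are finite or one-ended. As far as we know, the conjecture has remained open for all other Coxeter groups, right-angled ones included.

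Here we show that a graph product of finite groups is determined by its $\exists\forall$-theory among \emph{all} finitely generated groups with finite abelianisation (Theorem \ref{thm:main}). No condition is imposed on the graph or on the finite vertex groups. In particular, all these groups are torsion-rigid, and the conjecture holds for every right-angled Coxeter group. A short independent argument gives torsion-rigidity for Coxeter groups whose finite labels are powers of $2$ (Theorem \ref{thm:cox}). We do not settle the conjecture for general Coxeter groups.

\section{Preliminaries}

\subsection{Graph products of groups}
Let $\cG$ be a finite simplicial graph with a non-trivial finite group $A_v$ at each vertex $v$. The graph product $\GG$ is obtained from the free product of the $A_v$ by making $A_u$ and $A_v$ commute whenever $u$ and $v$ are adjacent. For a full subgraph $\Lambda$, let $\GG_\Lambda$ be the subgroup generated by its vertex groups, and let $\pi_\Lambda\colon\GG\to\GG_\Lambda$ be the retraction killing the other vertex groups. Conjugates of the $\GG_\Lambda$ are called \emph{parabolic}.

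We use the following facts \cite{Green,AM}. The intersection of a conjugate of $\GG_\Lambda$ with a conjugate of $\GG_{\Lambda'}$ is conjugate to some $\GG_\Delta$ with $\Delta\subseteq\Lambda\cap\Lambda'$. The normaliser of $A_v$ is $\GG_{\st v}=A_v\times\GG_{\lk v}$. Every finite subgroup is conjugate into some $\GG_\Lambda$ with $\Lambda$ complete.

Call an element \emph{loxodromic} if it is non-trivial and is conjugate neither into a vertex group nor into $\GG_\Lambda$ with $\Lambda$ a join of two non-empty graphs. A loxodromic element has infinite cyclic centraliser, and its roots and non-trivial powers are loxodromic \cite{Bar}.

A finite index subgroup of $\GG$ embeds in a right-angled Artin group \cite{Kim}, and hence in a right-angled Coxeter group \cite{DJ}. So $\GG$ is linear, residually finite and Hopfian, and it is virtually residually torsion-free nilpotent \cite{DK}. It also embeds in a real orthogonal group, by an observation of I.~Agol. Indeed, give the reflection representation of a right-angled Coxeter group the Gram entry $-t$ at each non-edge. It is faithful for $t\ge1$, hence for every transcendental $t$, and the form is positive definite for small $t$. One then induces from the finite index subgroup.

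A \emph{visual tree} is the Bass--Serre tree of a splitting $\GG=\GG_\Lambda*_{\GG_{\Lambda\cap\Lambda'}}\GG_{\Lambda'}$ given by a decomposition $\cG=\Lambda\cup\Lambda'$. We write $T_v$ for the tree with $\Lambda=\st v$ and $\Lambda'=\cG\smallsetminus v$, and $o_v$ for its vertex $\GG_{\cG\smallsetminus v}$. Every element of infinite order is hyperbolic in some $T_v$.

A \emph{wall of type $v$} is a conjugate of $A_v$. Consider the Cayley graph of $\GG$ with respect to $\bigcup_v A_v$. The edges $\{x,bx\}$ with $b$ in a wall $B$ are said to \emph{cross} $B$, and their endpoints form the \emph{carrier} of $B$. The following facts are standard \cite{Gen,GM}.
\begin{itemize}
\item Deleting the edges crossing $B$ cuts the graph into \emph{sectors}, which $B$ permutes simply transitively.
\item If two distinct walls commute, then their types are adjacent, their carriers meet, and the carrier of each meets every sector of the other. Otherwise, the carrier of each lies in one sector of the other.
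\item The walls of type $v$ correspond to the vertices $g\GG_{\st v}$ of $T_v$. Those crossed by a geodesic from $1$ to $g$ correspond to the vertices on $[o_v,go_v]$.
\end{itemize}
Let $|B|$ be the distance from $1$ to the carrier of $B$. Suppose that $B$ separates $1$ from the carrier of $B'$, and that $b\in B$ takes the sector containing this carrier to the sector containing $1$. Folding a shortest path at the edge where it crosses $B$ gives
\begin{equation}\label{eq:fold}
|bB'b^{-1}|<|B'|.
\end{equation}

Let $\cB$ be a set of walls that is invariant under conjugation by the group $K$ they generate. Call $B\in\cB$ \emph{peripheral} if no wall of $\cB$ separates $1$ from its carrier. By \eqref{eq:fold}, each wall of $\cB$ is conjugate in $K$ to a peripheral one. By a theorem of A.~Genevois \cite[Theorem 10.54]{Gen}, $K$ is the graph product of the peripheral walls over their commutation graph.

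A homomorphism $\theta\colon\GG_\Lambda\to\GG$ is \emph{type-preserving} if it maps each $A_v$, $v\in\Lambda$, isomorphically onto a wall of type $v$. The next lemma is the analogue of a result of \cite{MPS} on self-similarities of even Coxeter groups.

\begin{lem}\label{lem:types}
A type-preserving homomorphism $\theta\colon\GG_\Lambda\to\GG$ is injective. The set of conjugates of the walls $\theta A_v$ in $K=\theta\GG_\Lambda$ has exactly one peripheral wall of each type $v\in\Lambda$, and these walls generate $K$.
\end{lem}
\begin{proof}
Distinct vertex groups of a graph product are not conjugate. So there is exactly one peripheral wall $B_v$ of type $v$, and it is conjugate in $K$ to $\theta A_v$. If $B_u$ and $B_v$ commute, then $u$ and $v$ are adjacent. Conversely, if $u$ and $v$ are adjacent, then $B_u$ and $B_v$ have commuting conjugates in $K$, so they are adjacent vertex groups of $K$. Thus $K\cong\GG_\Lambda$, and the Hopf property applies.
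\end{proof}

\subsection{First-order logic}
Two groups are \emph{$\exists\forall$-equivalent} if they satisfy the same sentences $\exists\bar x\,\forall\bar y\,\Psi$ with $\Psi$ quantifier-free. Fix a non-principal ultrafilter on $\mathbb N$. A star denotes the ultrapower, and ``almost all'' refers to this ultrafilter. Notions such as wall, loxodromic and type-preserving are carried over to ultrapowers coordinatewise.

Let $W$ be a linear group. A subgroup $H\le W^*$ is \emph{existentially closed} if every existential sentence with parameters in $H$ that holds in $W^*$ holds in $H$. Since $W^*$ is linear, every system of equations over $W^*$ in finitely many unknowns is equivalent to a finite subsystem \cite{BMR}. This has two consequences.
\begin{itemize}
\item If $H$ is existentially closed, then even an infinite system of equations over $H$ in finitely many unknowns is solvable in $H$ once it is solvable in $W^*$.
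\item If $H\le W^*$ is finitely generated, then the inclusion is given by a sequence of maps $\varphi_i\colon H\to W$, almost all of which are homomorphisms. We call them the \emph{coordinates} of $H$.
\end{itemize}

\begin{lem}\label{lem:embed}
Let $W$ be a linear group with finitely many conjugacy classes of finite subgroups, and let $H$ be finitely generated and $\exists\forall$-equivalent to $W$. Then $H$ embeds in $W^*$ as an existentially closed subgroup containing a conjugate of every finite subgroup of $W$.
\end{lem}
\begin{proof}
Enumerate the universal formulas satisfied by a generating tuple of $H$. For each $i$, the first $i$ of them are satisfied by some tuple in $W$. The resulting tuple in $W^*$ satisfies them all, so it generates an existentially closed copy of $H$.

Let $N$ be the number of conjugacy classes of finite subgroups in $W$, and hence in $W^*$. An $\exists\forall$-sentence says that there are $N$ pairwise non-conjugate subgroups with the corresponding multiplication tables, so $H$ has such subgroups. By existential closure they remain non-conjugate in $W^*$. Hence they represent all the classes.
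\end{proof}

\subsection{Splittings of groups}
A \emph{hierarchy} for a group $L$ is a finite rooted tree of finitely generated subgroups, with root $L$, in which each non-terminal group is an amalgam $M*_CM'$ or an HNN extension $M*_C$ of its children, with $C$ trivial or infinite cyclic. Amalgams with $C=M$ or $C=M'$ can be deleted. A finite graph of finitely generated groups with such edge groups gives a hierarchy, one edge at a time. We write $b_1$ for the first Betti number and $\chi$ for the rational Euler characteristic.

\begin{lem}\label{lem:comm}
Suppose that $L$ is an amalgam or HNN extension over an infinite cyclic group $C$ which has finite index in its commensurator. Then $C$ is its own commensurator in at least one of the two adjacent vertex groups. In the HNN case, no non-trivial elements of the two associated subgroups are conjugate in the base group.
\end{lem}
\begin{proof}
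The commensurator has a finite orbit in the Bass--Serre tree, so it fixes a vertex. If either assertion failed, it would contain a hyperbolic element.
\end{proof}

The first theorem below is due to Rips and Sela; see \cite[Main Theorem]{Gui08}.

\begin{thm}\label{thm:rips}
Let a finitely generated group $L$ act non-trivially and minimally on an $\R$-tree. Suppose that tripod stabilisers are trivial, and that an arc with non-trivial stabiliser has the same stabiliser as each of its subarcs. Then either $L$ splits over the trivial group, or the tree is a graph of actions in which each vertex action is simplicial, or is an action on a line with dense orbits, or is dual to an arational measured foliation on a compact $2$-orbifold.
\end{thm}

A malnormal family of non-trivial cyclic subgroups $\langle u_j\rangle$ of a free group $F$ is \emph{dependent} if there is no splitting $F=F'*\langle u_k\rangle$ with every $u_j$, $j\ne k$, conjugate into $F'$.

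\begin{thm}[Louder--Wilton, the dependence theorem of \cite{LW}]\label{thm:LW}
Let $F_1,\dots,F_l$ be free groups of finite rank, each with a dependent malnormal family $\{\langle u_{ij}\rangle\}$. Let $K$ be the fundamental group of the graph of groups with vertex groups $F_i$ and $\langle x\rangle$, and with edges identifying $u_{ij}$ with $x^{n_{ij}}$, where $n_{ij}\ge1$. If $K$ maps onto a free group $F$ and the map is injective on each $F_i$, then
\[
\rk F-2+\sum_{i,j}n_{ij}\le\sum_i(\rk F_i-1).
\]
\end{thm}

Finally, we need three facts on finitely generated relatively hyperbolic groups.
\begin{enumerate}
\item[(R1)] If $c$ has infinite order and is not conjugate into a peripheral subgroup, then the commensurator of $\langle c\rangle$ is virtually cyclic and may be added to the peripheral family \cite{OsinE}. A virtually cyclic peripheral subgroup may be deleted from the family \cite{OsinM}.
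\item[(R2)] Form an amalgam or HNN extension over a group $C$ which is peripheral on one side and is contained in a peripheral subgroup on the other. In the HNN case assume that these two peripheral subgroups are not conjugate. The result is hyperbolic relative to the remaining peripheral subgroups \cite[Theorem 0.1]{Dah}. Free products likewise preserve relative hyperbolicity.
\item[(R3)] Let $H$ be hyperbolic relative to $P_1,\dots,P_q$, and let $1\ne h\in H$. There is a finite set of non-trivial elements such that, if finite index subgroups $N_j\lhd P_j$ avoid it, then $H/\langle\!\langle N_1,\dots,N_q\rangle\!\rangle$ is hyperbolic and $h$ survives in it \cite{OsinP}.
\end{enumerate}

\section{Hierarchies in the ultrapower}\label{sec:hier}
In this section $H$ is a finitely generated existentially closed subgroup of $\GG^*$. The arguments up to Corollary \ref{cor:betti} follow the pattern of V.~Guirardel's study of free actions on $\R^n$-trees \cite{Gui04}.

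\begin{lem}\label{lem:cyc}
If $c\in H$ is loxodromic, then its centraliser $Z$ in $H$ is infinite cyclic and has index at most $2$ in the commensurator of $\langle c\rangle$ in $H$.
\end{lem}
\begin{proof}
The centraliser of $c$ in $\GG^*$ is isomorphic to $\Z^*$. So $Z$ is torsion-free abelian, and existential closure gives $|Z/Z^p|\le p$ for every prime $p$.

Let $\GG_0\le\GG$ be a residually torsion-free nilpotent subgroup of finite index. The finitely generated group $H_0=H\cap\GG_0^*$ is residually $\GG_0$, so it is residually torsion-free nilpotent too. Put $Z_0=Z\cap H_0$. For $p$ prime to $[Z:Z_0]$ we have $|Z_0/Z_0^p|\le p$. Hence $Z_0$ has cyclic image in every torsion-free nilpotent quotient of $H_0$. If one such image is infinite, then $Z_0$ injects into it, since otherwise a larger quotient would give an image of rank at least $2$. Thus $Z_0$, and therefore $Z$, is cyclic.

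All non-trivial powers of $c$ have centraliser $Z$. So the commensurator normalises $Z$, and the last assertion follows.
\end{proof}

Let $T$ be a visual tree. Let $\delta$ be a $\GG$-invariant integer-valued metric on its vertices such that adjacent vertices are at distance $1$ and, for $y\in[x,z]$,
\begin{equation}\label{eq:delta}
\delta(x,y)\le\delta(x,z),\qquad \delta(x,y)+\delta(y,z)\le\delta(x,z)+1 .
\end{equation}
The path metric is an example. Call a subset of $T^*$ \emph{long} if its $\delta$-diameter is infinite. Fix a vertex $o\in T^*$ and an infinite $\lambda\in\Z^*$. Take the vertices at distance $O(\lambda)$ from $o$, divide $\delta$ by $\lambda$, and identify points at infinitesimal distance. By \eqref{eq:delta}, the result is an $\R$-tree $T_\infty$.

\begin{prop}\label{prop:limit}
Let $L\le H$ be finitely generated, with $\delta(o,go)=O(\lambda)$ for all $g\in L$. Assume that
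\begin{enumerate}
\item[(a)] no non-trivial element of $L$ fixes a long segment of $T^*$ pointwise;
\item[(b)] every element of $L$ that is hyperbolic in $T^*$ with long axis is loxodromic.
\end{enumerate}
Then each non-trivial arc stabiliser for the action on $T_\infty$ is the centraliser in $L$ of a loxodromic element. Moreover, $L$ has a hierarchy whose terminal groups fix points of $T_\infty$, and whose non-trivial edge groups are generated by loxodromic elements hyperbolic in $T^*$.
\end{prop}
\begin{proof}
Let $x,y\in T^*$ represent the ends of an arc $I$, and let $J$ be the set of vertices of $[x,y]$ representing interior points of $I$. Suppose that $g$ fixes $I$. The segments $[x,gx]$ and $[y,gy]$ have $\delta$-diameter $o(\lambda)$, and $[gx,gy]\subseteq[gx,x]\cup[x,y]\cup[y,gy]$. So $g$ preserves $J$ and shifts it by some number $\tau(g)\in\Z^*$ of edges. By (a), $\tau$ is injective on the stabiliser of $I$, which is therefore abelian.

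If $g\ne1$, then $g$ is hyperbolic in $T^*$ and its axis contains $J$, so $g$ is loxodromic by (b). A generator of its centraliser in $L$ has the same axis and no larger translation length, so it fixes $I$ too. Hence the stabiliser of $I$ is this centraliser. Being maximal abelian, it is also the stabiliser of each subarc. An axis contains no tripod, so tripod stabilisers are trivial.

If $g$ is hyperbolic in $T_\infty$, then it is hyperbolic in $T^*$, as otherwise it would fix the midpoint of $[o,go]$. Its axis meets $[o,go]$ and is long, so $g$ is loxodromic.

Next, no subgroup $M$ acts on a line of $T_\infty$ with dense orbits. If the kernel of the action is non-trivial, it has finite index in $M$ by Lemma \ref{lem:cyc}. If it is trivial, the translations in $M$ are commuting loxodromic elements, and so they form a cyclic group.

To build the hierarchy, we may assume by Grushko's theorem that $L$ does not split over the trivial group, and that it has no fixed point. Apply Theorem \ref{thm:rips} to the minimal subtree. It is transversely covered by simplicial edges and by trees dual to orbifolds. No mirror is transverse to a foliation, since arc stabilisers are torsion-free. A mirror contained in a leaf is treated as boundary, its reflection being absorbed in a point stabiliser.

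The skeleton of the covering \cite[\S1.3]{Gui08} is a finite graph of groups. Its vertex groups are point stabilisers, arc stabilisers and orbifold groups. We include among the points those given by boundary components and cone points. The edge groups are cyclic, so the vertex groups are finitely generated.

Cut along all simplicial edges, and cut each orbifold along one essential two-sided simple closed curve. By arationality, these curves are hyperbolic in $T_\infty$. So all the edge groups used are of the required kind. Each remaining piece of an orbifold has a boundary component that is attached to nothing. Its group is therefore the free product of a free group with its attached boundary and cone groups, and these lie in point stabilisers. Further splittings over the trivial group now leave only groups that fix points.
\end{proof}

To iterate this we need a finiteness statement. The use of a valuation goes back to Remeslennikov's work on limit groups (see \cite{Gui04}), and the representation below is a variant of P.~Shalen's \cite{Sha}.

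\begin{lem}\label{lem:rank}
Let $T$ be a visual tree and let $L\le\GG^*$ be finitely generated. The translation lengths of the elements of $L$ in $T^*$ span a finite-dimensional subspace of $\Z^*\otimes\Q$.
\end{lem}
\begin{proof}
Write the splitting as $\GG=G_1*_RG_2$, and let $\pi\colon\GG\to R$ be the retraction. Embed $\GG$ in $\mathrm O(n)$, and let it act on $M_n(\R)\oplus\R$ by $g(X,s)=(gX\pi(g)^{-1},s)$. The vector $e=(I,1)$ and the functional $f(X,s)=\tr X-ns$ are $R$-invariant, and $f(e)=0$. For $g\notin R$ we have $f(ge)=\tr(g\pi(g)^{-1})-n\ne0$.

The operator $u=1+t\,e\otimes f$ commutes with $R$ and has inverse $1-t\,e\otimes f$. Conjugating the action of $G_2$ by $u$ gives a representation $\eta$ of $\GG$ over $\R[t]$. If $g=a_1b_1\cdots a_mb_m$ with $a_k\in G_1\smallsetminus R$ and $b_k\in G_2\smallsetminus R$, then the leading term of $\tr\eta(g)$ is $\pm t^{2m}\prod_kf(a_ke)f(b_ke)$. Thus the translation length of a hyperbolic element $g$ is $\deg\tr\eta(g)$.

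The traces of the elements of $L$ lie in a finitely generated subfield of $\R(t)^*$, the ultrapower of $\R(t)$. Elements of this field with $\Q$-linearly independent degrees are algebraically independent over $\Q$. So the dimension is at most the transcendence degree.
\end{proof}

\begin{prop}\label{prop:hier}
Let $T$ be a visual tree. Let $L\le H$ be finitely generated and act freely on the edges of $T^*$, and suppose that its hyperbolic elements are loxodromic. Then $L$ has a hierarchy whose terminal groups fix vertices of $T^*$ and whose non-trivial edge groups are generated by hyperbolic elements.
\end{prop}
\begin{proof}
We argue by induction on the dimension in Lemma \ref{lem:rank}, taking the path metric as $\delta$. Choose $o$ to minimise $\lambda=\max_s\delta(o,so)$, where $s$ runs over a finite generating set. If $\lambda$ is finite, then $L$ acts with trivial edge stabilisers on the simplicial tree of vertices at finite distance from $o$, and we are done.

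If $\lambda$ is infinite, then $L$ fixes no point of $T_\infty$. So some element of $L$ has translation length that is not $o(\lambda)$. In the terminal groups given by Proposition \ref{prop:limit}, all translation lengths are $o(\lambda)$. Their dimensions are thus smaller, and induction applies.
\end{proof}

\begin{cor}\label{cor:betti}
Let $L\le H$ be finitely generated and non-trivial, with all non-trivial elements loxodromic. Then $b_1(L)\ge1$, and $b_1(L)\ge2$ unless $L$ is cyclic.
\end{cor}
\begin{proof}
The group $L$ acts freely on the edges of each $T_v^*$. Apply Proposition \ref{prop:hier} to these trees in turn. A loxodromic element is hyperbolic in one of them, so the final terminal groups are trivial. We induct along this hierarchy.

The case of a trivial edge group is clear. If $L=M*_CM'$ with $C\cong\Z$, then $M$ and $M'$ are not both cyclic, by Lemmas \ref{lem:comm} and \ref{lem:cyc}. Hence $b_1(L)\ge b_1(M)+b_1(M')-1\ge2$. If $L=M*_C$, then $M$ is not cyclic for the same reason, and $b_1(L)\ge b_1(M)\ge2$.
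\end{proof}

The last result of this section does not involve $H$.

\begin{prop}\label{prop:euler}
Let $K$ have a hierarchy with finite terminal groups. Let $\psi$ be a homomorphism from $K$ onto a virtually free group which is injective on all terminal groups and edge groups. Then $\chi(K)\le\chi(\psi K)$. If equality holds and $K$ is hyperbolic, then $\psi$ is injective.
\end{prop}
\begin{proof}
The preimage of a free normal subgroup of finite index contains $\ker\psi$ and inherits a hierarchy with trivial terminal groups. So we may assume that $\psi K$ is free and that the terminal groups are trivial. We must show that $\rk\psi K\le1-\chi(K)$. We induct along the hierarchy. Of hyperbolicity we use only that infinite cyclic subgroups have finite index in their commensurators, a property which passes to subgroups.

Let $K=M*_CM'$ or $K=M*_C$, and put $F=\psi M*\psi M'$ or $F=\psi M*\Z$, respectively. By induction, $\rk F\le2-\chi(K)-\chi(C)$. The natural surjection $F\to\psi K$ is not injective when $C\ne1$, and then it lowers the rank. This proves the inequality.

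Suppose that equality holds. By induction, $\psi$ is injective on the vertex groups, which are therefore free. It suffices to show that $K$ is free, for then $K$ and $\psi K$ have the same rank. This is clear if $C=1$.

Let $C\cong\Z$. By Lemma \ref{lem:comm}, the edge identifies $u'$ with $u^k$, where $k\ge1$ and $u,u'$ are not proper powers in their vertex groups. In the HNN case $\langle u\rangle$ and $\langle u'\rangle$ form a malnormal pair. If the families they form are dependent, Theorem \ref{thm:LW} with exponents $1$ and $k$ gives $\rk\psi K\le-\chi(K)$, a contradiction. So $u$ or $u'$ generates a free factor of its vertex group, and in the HNN case the other one is conjugate into a complement.

If $u'$ does, we eliminate it from the presentation, and $K$ is free. If $u$ does, then $K$ is the free product of a free group with a group $K'=\langle u\rangle*_{u^k=u'}N$, where $N$ is a free subgroup of a vertex group. The group $K'$ is free if $k=1$ or if $u'$ is primitive in $N$. Otherwise Theorem \ref{thm:LW} gives $\rk\psi K'\le\rk N-1=-\chi(K')$, and again $\rk\psi K\le-\chi(K)$.
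\end{proof}

\section{Groups elementarily equivalent to graph products}
Call $H\le\GG^*$ \emph{admissible} if it is finitely generated and existentially closed, has finite abelianisation, and contains a wall of every type. The walls contained in $H$ are called \emph{real}. By existential closure, real walls of the same type are conjugate in $H$. A \emph{frame} is a type-preserving homomorphism $\sigma\colon\GG\to H$. Frames exist, since their existence is an existential statement with real walls as parameters. They are injective by Lemma \ref{lem:types}.

\begin{prop}\label{prop:main}
Every admissible subgroup has a frame which is an isomorphism.
\end{prop}

The proof is by induction on the number of vertices of $\cG$, the empty graph being trivial. Fix an admissible $H$. Almost every coordinate $\varphi\colon H\to\GG$ maps each real wall isomorphically onto a wall of the same type, and we consider only such coordinates. Given a frame $\sigma$, let $S_w$ be the normaliser of $\sigma A_w$ in $H$.

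\begin{lem}\label{lem:star}
Let $\sigma$ be a frame, let $w,z$ be vertices, and put $\Lambda=\st w\cap\st z$.
\begin{enumerate}
\item There is a retraction $\rho\colon H\to S_w\cap S_z$ killing all real walls whose types are not in $\Lambda$.
\item There is a type-preserving isomorphism $\GG_{\st w}\to S_w$, and real walls of the same type in $S_w$ are conjugate in $S_w$. In particular, $\varphi$ is injective on $S_w$.
\item If $g\in S_w$ and $\varphi(g)$ normalises $\varphi\sigma A_z$, then $g\in S_z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The normalisers of $\sigma A_w$ and $\sigma A_z$ in $\GG^*$ meet in a conjugate of some $\GG_\Delta^*$ with $\Delta\subseteq\Lambda$. This intersection contains $\sigma\GG_\Lambda$, so $\Delta=\Lambda$. Let $\pi$ be the retraction of $\GG^*$ onto it that is conjugate to $\pi_\Lambda$.

Take as unknowns the images of the generators of $H$. Impose the equations which say that they define a homomorphism, that it fixes $S_w\cap S_z$ pointwise, that it kills $\sigma A_y$ for $y\notin\Lambda$, and that the image of each generator $h$ acts on $\sigma A_w$ and $\sigma A_z$ by conjugation as $\pi(h)$ does. The coefficients lie in $H$, and $\pi$ gives a solution in $\GG^*$. Hence there is a solution in $H$.

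(2) Conjugate so that $\sigma A_w=A_w$. Then $S_w=A_w\times H_w$, where $H_w=H\cap\GG_{\lk w}^*$. By (1) with $z=w$, the group $H_w$ is a quotient of $H$. So it is finitely generated with finite abelianisation. It contains $\sigma A_u$ for all $u\in\lk w$.

Suppose that a finite system of equations and inequations over $H_w$ is solvable in $\GG_{\lk w}^*$. Require in addition that the unknowns centralise $A_w$, and replace each inequation $t\ne1$ by $t\notin A_w$. The new system has a solution in $H$, and its projection to $H_w$ solves the old one. Thus $H_w$ is admissible in $\GG_{\lk w}^*$, and induction gives the isomorphism.

Walls of the same type in $\GG_{\st w}$ are conjugate in $\GG_{\st w}$, and existential closure transfers this to $S_w$. Injectivity of $\varphi$ follows from Lemma \ref{lem:types}.

(3) Identify $S_w$ with $\GG_{\st w}$ by (2). On $S_w$, the map $\varphi\rho$ is the composite of $\pi_\Lambda$ with a type-preserving, hence injective, homomorphism. So $g'=g^{-1}\rho(g)$, which lies in $S_w\cap\ker\rho$, is a product of elements of walls with types in $\st w\smallsetminus\st z$. Therefore $\pi_{\st z}\varphi(g')=1$. But $\varphi(g')$ lies in the normaliser of $\varphi\sigma A_z$, a conjugate of $\GG_{\st z}$, on which $\pi_{\st z}$ is injective. Thus $\varphi(g')=1$. By (2), $g=\rho(g)\in S_z$.
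\end{proof}

\begin{lem}\label{lem:frame}
There is a frame $\sigma$ such that $S_w=\sigma\GG_{\st w}$ for every $w$.
\end{lem}
\begin{proof}
Fix a coordinate $\varphi$, and choose a frame $\sigma$ minimising $\sum_u|\varphi\sigma A_u|$. We claim that if $B$ is a real wall in some $S_w$, then $\varphi B$ does not separate $1$ from the carrier of any $\varphi\sigma A_u$.

Suppose that it does, and let $\Sigma$ be the sector of $\varphi B$ containing that carrier. Let $U$ be the set of vertices $y$ for which the carrier of $\varphi\sigma A_y$ lies in $\Sigma$. Take $b\in B$ with $1\in\varphi(b)\Sigma$.

Let $z\notin U$ be adjacent to some $y\in U$. The carrier of $\varphi\sigma A_z$ meets $\Sigma$ but is not contained in it. So $\varphi\sigma A_z$ equals $\varphi B$ or commutes with it. Equality is impossible, because $\varphi\sigma A_y$ commutes with $\varphi\sigma A_z$ and has its carrier in one sector of $\varphi B$. By Lemma \ref{lem:star}(3), $B\le S_z$. As $\varphi$ is injective on $S_z$, the wall $B$ commutes with $\sigma A_z$.

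It follows that conjugating $\sigma A_y$ by $b$ for all $y\in U$, and leaving the other vertex groups alone, gives a frame. By \eqref{eq:fold} it has a smaller sum. This proves the claim.

So the walls $\varphi\sigma A_u$, $u\in\st w$, are peripheral among the images of the real walls in $S_w$. By Lemmas \ref{lem:types} and \ref{lem:star}(2), they are all the peripheral walls and generate $\varphi S_w$. Since $\varphi$ is injective on $S_w$, the lemma follows.
\end{proof}

Fix such a frame. Let $\cG_1,\dots,\cG_q$ be the connected components of $\cG$. Put $\GG_j=\GG_{\cG_j}$ and $P_j=\sigma\GG_j$. The \emph{commutation graph} has the walls of $\GG^*$ as vertices, with an edge between distinct commuting walls.

\begin{lem}\label{lem:P}
\begin{enumerate}
\item Let $w\in\cG_j$ and $h\in H$. If a finite path in the commutation graph joins $\sigma A_w$ to $h(\sigma A_w)h^{-1}$, then $h\in P_j$.
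\item Every non-loxodromic element of $H$ lies in an $H$-conjugate of some $P_j$.
\item In any action of $P_j$ on a simplicial tree with torsion-free edge stabilisers and without inversions, $P_j$ fixes a vertex.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By existential closure, the path may be taken through real walls. By Lemmas \ref{lem:star}(2) and \ref{lem:frame}, a real wall commuting with $\sigma A_u$, $u\in\cG_j$, is a $P_j$-conjugate of some $\sigma A_{u'}$ with $u'\in\cG_j$. Following the path, we find $p\in P_j$ with $p^{-1}h\in S_w\le P_j$.

(2) An element of $A_u$ normalises $A_u$. If $g\in\GG_\Lambda\times\GG_{\Lambda'}$, $u\in\Lambda$ and $z\in\Lambda'$, then $A_u$ and $gA_ug^{-1}$ both commute with $A_z$. So a non-loxodromic $h\in H$ moves some wall by at most $2$ in the commutation graph. By existential closure this wall may be taken real, and (1) applies to a conjugate of $h$.

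(3) Each $\sigma A_u$ fixes exactly one vertex. Commuting walls therefore fix the same vertex, and $\cG_j$ is connected.
\end{proof}

The next lemma proves Proposition \ref{prop:main} when $\cG$ is connected, on taking $L=H$.

\begin{lem}\label{lem:conn}
Let $P_j\le L\le H$, where $L$ is finitely generated, has finite abelianisation, and is conjugate into $\GG_j^*$. Suppose that every non-loxodromic element of $L$ lies in an $L$-conjugate of $P_j$. Then $L=P_j$.
\end{lem}
\begin{proof}
Pick $w\in\cG_j$, and conjugate so that $L\le\GG_j^*$ and $\sigma A_w=A_w$. We may assume that $\cG_j$ has at least two vertices.

For $v\in\cG_j$ and vertices $x,y$ of $T_v$, let $\delta_v(x,y)$ be the least number of subsegments covering $[x,y]$, each fixed pointwise by a non-trivial element of $\GG$. We put $\delta_v(x,x)=0$. This metric satisfies \eqref{eq:delta} and condition (a) of Proposition \ref{prop:limit}. It also satisfies (b). Indeed, if an element of a join $\GG_\Lambda\times\GG_{\Lambda'}$ is hyperbolic in $T_v$, then we may assume that $v\in\Lambda$. Its axis lies in the convex hull of the $\GG_\Lambda$-orbit of the base edge, which $\GG_{\Lambda'}$ fixes pointwise.

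Let $\lambda$ be the maximum of $\delta_v(o_v,so_v)$, over $v\in\cG_j$ and $s$ in a finite generating set of $L$.

\emph{Suppose that $\lambda$ is finite.} Fix a generator $s$ and work in a typical coordinate. Let $B_1,\dots,B_m$ be the walls crossed in turn by a geodesic from $1$ to $s$. Those of type $v$ correspond to vertices of $[o_v,so_v]$, which is covered by at most $\lambda$ segments with non-trivial stabilisers. Each of these stabilisers is parabolic, so it contains a wall. That wall commutes with the walls of type $v$ on the segment. Hence each $B_k$ commutes with one of at most $\lambda|\cG_j|$ walls.

Consecutive terms of $A_w,B_1,\dots,B_m,sA_ws^{-1}$ are conjugates of vertex groups of $\GG_j$ by a common element. So their distance in the commutation graph is at most the diameter $D$ of $\cG_j$. Therefore $A_w$ and $sA_ws^{-1}$ are at distance at most $D+\lambda|\cG_j|(D+2)$. By Lemma \ref{lem:P}(1), $s\in P_j$. Thus $L=P_j$.

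\emph{Suppose that $\lambda$ is infinite.} Choose $v$ attaining the maximum, and form $T_\infty$ from $\delta_v$, $o_v$ and $\lambda$. The group $A_w$ fixes the base point. It fixes no other point, since arc stabilisers are torsion-free. Some generator moves the base point, so $L$ has no fixed point.

Take the hierarchy given by Proposition \ref{prop:limit}. Consider the groups $M$ in it which have finite abelianisation and contain a conjugate $P$ of $P_j$ whose $M$-conjugates contain all non-loxodromic elements of $M$. We show by induction that each such $M$ fixes a point of $T_\infty$. For $M=L$ this is a contradiction.

The assertion holds for terminal groups. Otherwise $M$ is not an HNN extension, since $b_1(M)=0$. So $M=M_1*_CM_2$ with $C\ne M_2$, and we may assume that $P\le M_1$ by Lemma \ref{lem:P}(3). A non-trivial non-loxodromic element of $M$ fixes no edge of the Bass--Serre tree, and it fixes a translate of the vertex of $M_1$. Hence $M_2$ has no such elements, and those of $M_1$ lie in $M_1$-conjugates of $P$.

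As $M$ maps onto $M_2/\langle\!\langle C\rangle\!\rangle$, Corollary \ref{cor:betti} shows that $M_2=\langle z\rangle$ is cyclic and $C=\langle z^k\rangle\ne1$. Then $b_1(M_1)=0$, so $M_1$ fixes a point $p$ by induction. Since $z^k$ is elliptic, $z$ fixes some point $p'$. If $p'\ne p$, then $z^k$ fixes the arc $[p,p']$, whose stabiliser is the centraliser of $z^k$ in $L$. So $z$ fixes $p$ in either case, and so does $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
It remains to treat the case $q\ge2$.

\emph{Step 1: a hierarchy for $H$.} Apply Proposition \ref{prop:hier} in turn to the trees of the free splittings $\GG=\GG_j*\GG_{\cG\smallsetminus\cG_j}$, whose hyperbolic elements are loxodromic. We obtain a hierarchy for $H$ in which each terminal group is conjugate into some $\GG_j^*$, while no non-trivial element of an edge group is. Let $E_1,\dots,E_m$ be the non-trivial terminal groups. Their non-trivial elements fix no edge in any of the splittings. Descending the hierarchy, we get
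\begin{equation}\label{eq:maln}
E_k\cap hE_lh^{-1}\ne1,\ h\in H\quad\Longrightarrow\quad k=l\text{ and }h\in E_k .
\end{equation}
By Lemma \ref{lem:P}(3), after conjugating each $P_j$ and renumbering we may assume that $P_j\le E_j$ for $j\le q$. By \eqref{eq:maln} and Lemma \ref{lem:P}(2), the non-loxodromic elements of $E_j$ lie in $E_j$-conjugates of $P_j$. For $k>q$, all non-trivial elements of $E_k$ are loxodromic, so $b_1(E_k)\ge1$ by Corollary \ref{cor:betti}.

\emph{Step 2: a count.} Almost every coordinate $\varphi$ maps each $E_k$ into a conjugate of some $\GG_j$, and maps no generator of a non-trivial edge group into one. Fix such a $\varphi$. Choose finite quotients $Q_j$ of the $\GG_j$, and let $\psi\colon H\to Q_1*\dots*Q_q$ be the map induced by $\varphi$. By residual finiteness, we may take the $Q_j$ so large that $\psi$ is non-trivial on each $P_j$ and injective on the edge groups.

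For each group $L$ in the hierarchy, let $\bar L$ be its quotient by the normal closure of the groups $E_k\cap\ker\psi$ with $E_k$ below $L$. The groups $\bar L$ form a hierarchy for $\bar H$ with the same edge groups. Its terminal groups $\psi E_k$ are finite, say of order $n_k$.

Put $\beta(L)=b_1(L)+\chi(\bar L)-1$. Every edge group $C$ satisfies $b_1(C)+\chi(C)=1$. Hence $\beta(M*_CM')\ge\beta(M)+\beta(M')$ and $\beta(M*_C)\ge\beta(M)$. Since $b_1(H)=0$, this gives the first inequality in
\[
\sum_{k=1}^m\Big(b_1(E_k)+\frac1{n_k}-1\Big)\le\chi(\bar H)-1\le\chi(\psi H)-1\le\sum_{j=1}^q\Big(\frac1{n_j}-1\Big).
\]
The second is Proposition \ref{prop:euler}. The third follows from the Kurosh theorem: $\psi H$ is a free product of a free group and finite groups, and $\psi E_1,\dots,\psi E_q$ are conjugate into distinct finite factors.

The terms with $k>q$ on the left are positive. Therefore $m=q$, each $b_1(E_j)$ is zero, and $\chi(\bar H)=\chi(\psi H)$. Lemma \ref{lem:conn} now gives $E_j=P_j$.

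\emph{Step 3: $\varphi$ is injective.} Each group in the hierarchy is hyperbolic relative to the non-trivial terminal groups below it. To see this inductively at an infinite cyclic edge group, add its commensurators in the adjacent vertex groups to the peripheral families, by (R1). Lemmas \ref{lem:comm} and \ref{lem:cyc} show that (R2) applies. The one remaining virtually cyclic peripheral subgroup is then deleted by (R1). Thus $H$ is hyperbolic relative to $P_1,\dots,P_q$.

Let $1\ne h\in H$. Since $\varphi$ is injective on each $P_j$, we can choose the $Q_j$ so large that the groups $P_j\cap\ker\psi$ avoid the finite set in (R3). Then $\bar H$ is hyperbolic and $h$ survives in it. By Step 2 and Proposition \ref{prop:euler}, $\bar H\to\psi H$ is injective. Hence $\varphi(h)\ne1$.

\emph{Step 4: conclusion.} Let $K$ be a factor in the Grushko decomposition of $H$. It is not infinite cyclic, as $b_1(H)=0$. By Step 3 and the Kurosh theorem, almost every coordinate maps $K$ into a conjugate of some $\GG_j$. So $K$ is conjugate into some $\GG_j^*$, and it meets all conjugates of the edge groups trivially. Being freely indecomposable, $K$ is conjugate in $H$ into a terminal group, that is, into some $P_j$. Conversely, each $P_j$ is conjugate into a Grushko factor by Lemma \ref{lem:P}(3). Hence $H$ is the free product of one conjugate of each $P_j$. Conjugating $\sigma$ accordingly on each $\GG_j$ gives the required frame.
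\end{proof}

\begin{thm}\label{thm:main}
Let $\GG$ be a graph product of finite groups over a finite graph, and let $H$ be a finitely generated group with finite abelianisation. The following are equivalent:
\begin{itemize}
\item $H$ is isomorphic to $\GG$;
\item $H$ is elementarily equivalent to $\GG$;
\item $H$ is $\exists\forall$-equivalent to $\GG$.
\end{itemize}
\end{thm}
\begin{proof}
Each condition implies the next. If the last one holds, then Lemma \ref{lem:embed} embeds $H$ in $\GG^*$ as an admissible subgroup, and Proposition \ref{prop:main} gives $H\cong\GG$.
\end{proof}

\begin{cor}
A finitely generated group that is $\exists\forall$-equivalent to a graph product of finite groups is isomorphic to it or maps onto $\Z$. All graph products of finite groups, and in particular all right-angled Coxeter groups, are first-order torsion-rigid.
\end{cor}

Sela's example $W_3\equiv W_3*\Z$ shows that the condition on the abelianisation cannot be dropped. Nor can the $\exists\forall$-theory be replaced by the universal theory: $W_3$ and $W_3*\Z/2$ embed in each other, but are not isomorphic.

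\section{Coxeter groups whose labels are powers of two}
When the group is residually a finite $2$-group, nilpotent quotients can replace the trees of Section \ref{sec:hier}. The method is the one familiar from the theory of parafree groups.

\begin{thm}\label{thm:cox}
Let $(W,S)$ be a Coxeter system of finite rank in which every finite label $m(s,t)$ is a power of $2$. If $H$ is generated by finitely many torsion elements and is $\exists\forall$-equivalent to $W$, then $H\cong W$.
\end{thm}
\begin{proof}
The reflection representation is defined over a ring of algebraic integers. A prime ideal above $2$ contains all the numbers $2\cos(\pi/2^k)$, $k\ge1$, so the representation is trivial modulo this ideal. The congruence quotients show that $W$ is residually a finite $2$-group.

Embed $H$ in $W^*$ by Lemma \ref{lem:embed}. Then $H$ is residually $W$, and so it is residually a finite $2$-group as well. By existential closure, there is a homomorphism $\sigma\colon W\to H$ whose restriction to each finite standard parabolic subgroup is a conjugation in $W^*$. Every torsion element of $H$ is conjugate into $\sigma W$ in $W^*$, and hence in $H$. So $H$ is generated by conjugates of the elements $\sigma(s)$, $s\in S$. Choose a coordinate $\varphi\colon H\to W$ such that $\theta=\varphi\sigma$ sends each $s\in S$ to a conjugate of $s$.

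Let $W_{(n)}$ and $H_{(n)}$ be the quotients by the $n$-th terms of the lower exponent-$2$ central series. They are finite $2$-groups. The maps $W_{(n)}\to H_{(n)}$ and $W_{(n)}\to W_{(n)}$ induced by $\sigma$ and $\theta$ are onto modulo the Frattini subgroups, hence onto. The second is thus bijective, and so $\varphi$ induces an isomorphism $H_{(n)}\to W_{(n)}$ for every $n$. Therefore $\varphi$ is injective.

The group $W'=\varphi H$ is generated by reflections. By \cite{Deo,Dyer}, it has a Coxeter generating set $S'$ of reflections such that every reflection of $W$ lying in $W'$ is $W'$-conjugate into $S'$. The finite labels $m'$ of $S'$ are orders of elements of $W$, hence powers of $2$. So $W^{\mathrm{ab}}=(\Z/2)^S$ and $(W')^{\mathrm{ab}}=(\Z/2)^{S'}$. Since $W'$ is generated by conjugates of the $\theta(s)$, there is a bijection $s\mapsto s'$ from $S$ to $S'$ with $s'$ conjugate to $\theta(s)$ in $W'$.

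For $s\ne t$, the retraction $W\to\langle s,t\rangle$ sends $s't'$ to an odd power of $st$. Hence $m(s,t)$ divides $m'(s',t')$, where $\infty$ is a multiple of every label and divides only itself. In the same way, the retraction $W'\to\langle s',t'\rangle$ shows that $m'(s',t')$ divides the order of $\theta(st)$, which divides $m(s,t)$. The two Coxeter matrices agree, and $H\cong W'\cong W$.
\end{proof}

\begin{rem}
The conjecture of Andr\'e and Paolini remains open for general Coxeter groups. Lemma \ref{lem:star} relies on retractions onto the normalisers of walls, which need not exist for other labels. The conclusion must also be weaker in general, since there are non-isomorphic $\exists\forall$-equivalent Coxeter groups \cite{AP}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AP} S.~Andr\'e and G.~Paolini, \emph{Around first-order rigidity of Coxeter groups}, arXiv:2407.01164.
\bibitem{AM} Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015).
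\bibitem{Bar} D.~Barkauskas, \emph{Centralizers in graph products of groups}, J. Algebra \textbf{312} (2007).
\bibitem{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov, \emph{Algebraic geometry over groups I}, J. Algebra \textbf{219} (1999).
\bibitem{CKN} M.~Casals-Ruiz, I.~Kazachkov and J.~de la Nuez Gonz\'alez, \emph{On the elementary theory of graph products of groups}, arXiv:2106.03782.
\bibitem{CKR} M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov, \emph{Elementary equivalence of right-angled Coxeter groups and graph products of finite abelian groups}, Bull. Lond. Math. Soc. \textbf{42} (2010); arXiv:0810.4870.
\bibitem{Dah} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. \textbf{7} (2003).
\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra \textbf{153} (2000).
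\bibitem{Deo} V.~Deodhar, \emph{A note on subgroups generated by reflections in Coxeter groups}, Arch. Math. \textbf{53} (1989).
\bibitem{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum \textbf{45} (1992).
\bibitem{Dyer} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990).
\bibitem{Gen} A.~Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, arXiv:1712.01618.
\bibitem{GM} A.~Genevois and A.~Martin, \emph{Automorphisms of graph products of groups from a geometric perspective}, Proc. Lond. Math. Soc. \textbf{119} (2019).
\bibitem{Green} E.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.
\bibitem{Gui04} V.~Guirardel, \emph{Limit groups and groups acting freely on $\R^n$-trees}, Geom. Topol. \textbf{8} (2004).
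\bibitem{Gui08} V.~Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier \textbf{58} (2008).
\bibitem{Kim} S.~Kim, \emph{Surface subgroups of graph products of groups}, Internat. J. Algebra Comput. \textbf{22} (2012).
\bibitem{LW} L.~Louder and H.~Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022).
\bibitem{MPS} B.~M\"uhlherr, G.~Paolini and S.~Shelah, \emph{First-order aspects of Coxeter groups}, J. Algebra \textbf{595} (2022).
\bibitem{OsinE} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006).
\bibitem{OsinM} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).
\bibitem{OsinP} D.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007).
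\bibitem{PS} G.~Paolini and R.~Sklinos, \emph{Profinite rigidity of affine Coxeter groups}, arXiv:2407.01141.
\bibitem{SelaX} Z.~Sela, \emph{Diophantine geometry over groups X: The elementary theory of free products of groups}, preprint, 2010.
\bibitem{Sha} P.~Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra \textbf{15} (1979).
\end{thebibliography}
\end{document}
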